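\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pu}{\pi_{\mathrm{u}}}
\newcommand{\cyc}[1]{C_{#1}^{(3)}}
\newcommand{\p}[1]{\;\overset{#1}{\mbox{---}}\;}

\begin{document}
\title{Uniform Tur\'an density of cycles via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia proved that the tight $3$-uniform cycle of length $\ell\ge5$ has uniform Tur\'an density $4/27$ when $\ell$ is not a multiple of three, and zero when it is. We give a short proof of this theorem for all $\ell\ge 5$. An optimization problem in $27$ variables, which is central to the original argument, is replaced by one application of K\H{o}nig's theorem on matchings. We work with palettes, and we include a short proof of Lamaison's reduction to them. Apart from textbook facts, we rely only on the theorem of Reiher from which the original proof also starts.
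\end{abstract}

\section{Introduction}
\label{sec:intro}

Tur\'an problems ask how dense a hypergraph can be if it contains no copy of a given hypergraph $F$. The best known constructions typically have independent sets of linear size, and Erd\H{o}s and S\'os~\cite{ErdS82} asked what happens when all large vertex sets are required to be dense. The \emph{uniform Tur\'an density} $\pu(F)$ of a $3$-uniform hypergraph $F$ is the supremum of all $d$ with the following property: for every $\varepsilon>0$, there are arbitrarily large $F$-free hypergraphs in which every set containing at least an $\varepsilon$-fraction of the vertices induces edge density at least $d$.

Exact values of this parameter have been hard to obtain. Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} showed that $\pu(K_4^{(3)-})=1/4$, and the latter authors also described the hypergraphs with $\pu(F)=0$~\cite{ReiRS18}. R\"odl's lower bound $\pu(K_4^{(3)})\ge1/2$ from 1986~\cite{Rod86} was matched only this year, by Kielak et al.~\cite{KieKLLSW26} and by Buci\'c~\cite{Buc26}. An account of the earlier developments can be found in Reiher's survey~\cite{Rei20}.

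The \emph{tight cycle} $\cyc{\ell}$ has $\ell$ cyclically ordered vertices, and any three consecutive vertices form an edge. Reiher~\cite[Example 2.5]{Rei20} observed that $\pu(\cyc5)\ge4/27$, and the following theorem then settled all lengths from five on. Our aim is to give a simple proof of it.

\begin{theorem}[Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia~\cite{BucCKMM23}]
\label{thm:main}
For every integer $\ell\ge5$,
\[
\pu(\cyc\ell)=\begin{cases}4/27&\text{if $\ell$ is not divisible by three,}\\ 0&\text{if $\ell$ is divisible by three.}\end{cases}
\]
\end{theorem}

The proof in~\cite{BucCKMM23} starts from a theorem of Reiher (Theorem~\ref{thm:reiher} below), which translates the problem to so-called partitioned hypergraphs. It continues with a long sequence of selection and cleaning lemmas, and ends by solving an optimization problem in $27$ variables. Lamaison~\cite{Lam24} later proved that the uniform Tur\'an density of any hypergraph is determined by palettes, which we define in Section~\ref{sec:prelim}. He pointed out that this gives a shorter route to tight cycles, since the palette version of the problem for $\cyc5$ had been solved in Cooper's thesis~\cite{Coo18}. (We have not seen the thesis, and know it only from the accounts in~\cite{Lam24,GarIKKL24}.) Palettes have since been used to find other hypergraphs with uniform Tur\'an density $4/27$~\cite{LinWZZ26} and to treat long tight cycles of uniformity at least four~\cite{LamSZ26}.

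We also follow the palette route, and we prove both of its steps in full. The main new point is the bound for palettes. If a palette with $s$ colors does not color $\cyc5$, or does not color $\cyc7$, then a maximum matching in an auxiliary graph splits the colors into $s-m$ classes, where $m$ is the size of the matching. Each class accounts for at most $m(s-m)$ triples of the palette by K\H{o}nig's theorem, and so the palette has at most $m(s-m)^2\le 4s^3/27$ triples. The configurations that have to be excluded for this all come from~\cite{BucCKMM23}, but we have not seen the matching argument before. For the reduction to palettes we keep Lamaison's plan, and we shorten it by using conditional expectations in place of random batches and concentration estimates.

Section~\ref{sec:prelim} introduces palettes and gives the lower bound. The reduction to palettes is proved in Section~\ref{sec:partitioned}; a reader who accepts the main theorem of~\cite{Lam24} may skip it. Section~\ref{sec:top} contains the matching argument, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

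\section{Notation and preliminary results}
\label{sec:prelim}

This section collects the definitions and two standard facts about palettes and cycles. All hypergraphs are $3$-uniform, and $[n]$ stands for $\{1,\ldots,n\}$.

A \emph{palette} with $s$ colors is a set $P\subseteq[s]^3$, and its \emph{density} is $|P|/s^3$. The entries of a triple $(a,b,c)\in P$ are its \emph{left}, \emph{right} and \emph{top} color, in this order. A hypergraph $F$ is \emph{$P$-colorable} if there are a linear order on its vertices and a coloring $\varphi$ of the pairs of its vertices with colors from $[s]$ such that
\[
(\varphi(uv),\varphi(vw),\varphi(uw))\in P\qquad\text{for every edge $\{u,v,w\}$ with $u<v<w$.}
\]

The first fact, which is also used in~\cite{LamSZ26}, lets us concentrate on the lengths five and seven.

\begin{proposition}
\label{prop:extend}
Let $P$ be a palette and let $\ell\ge5$.
\begin{itemize}
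\item If $\cyc\ell$ is $P$-colorable, then so is $\cyc{\ell+3}$.
\item If $P$ is non-empty and $\ell$ is divisible by three, then $\cyc\ell$ is $P$-colorable.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that a map $h:V(F)\to V(F')$ sends every edge of $F$ onto an edge of $F'$ and that $F'$ is $P$-colorable. Then $F$ is $P$-colorable: order its vertices by their images, breaking ties arbitrarily, and give a pair $uv$ the color of $h(u)h(v)$ whenever $h(u)\ne h(v)$. For the first claim, let $v_1,\ldots,v_\ell$ be the vertices of $\cyc\ell$ in the cyclic order, and map those of $\cyc{\ell+3}$ to $v_1,v_2,v_3,v_1,v_2,v_3,v_4,\ldots,v_\ell$. For the second, wind $\cyc\ell$ around a single edge.
\end{proof}

The second fact is the lower bound. The construction is that of~\cite[Example 2.5]{Rei20} and~\cite{BucCKMM23}; see also~\cite[Lemma 3.1]{LamSZ26}.

\begin{proposition}
\label{prop:lower}
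If $\ell\ge5$ is not divisible by three, then $\pu(\cyc\ell)\ge4/27$.
\end{proposition}

\begin{proof}
Let $P=\{1,2\}\times\{3\}\times\{1,2\}$. Color the pairs from $[n]$ independently and uniformly with three colors, and let $u<v<w$ form an edge of a hypergraph $H$ if $(\varphi(uv),\varphi(vw),\varphi(uw))\in P$.

Label an ordered pair $(u,v)$ with $0$ if $\varphi(uv)=3$. Otherwise, label it with $1$ if $u<v$ and with $2$ if $u>v$. If $u<v<w$ is an edge, then the pairs $(u,v),(v,w),(w,u)$ have labels $1,0,2$, and so do the pairs $(u,w),(w,v),(v,u)$. Thus the label of the pair formed by two consecutive vertices drops by one modulo three with each step along a tight cycle. Consequently, $H$ contains no copy of $\cyc\ell$.

Fix $\varepsilon,\delta>0$ and a set $U$ of at least $\varepsilon n$ vertices. The expected number of edges inside $U$ is $\frac4{27}\binom{|U|}3$, and recoloring one pair changes the number of edges by at most $n$. By the bounded differences inequality~\cite{McD89}, this number is at least $t$ below its expectation with probability at most $\exp\bigl(-2t^2/(n^2\binom n2)\bigr)$, which is $\exp(-\Omega(n^2))$ for $t=\delta\binom{|U|}3$. There are at most $2^n$ sets $U$. So if $n$ is large, then with positive probability all of them induce density at least $4/27-\delta$.
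\end{proof}

\section{Partitioned hypergraphs}
\label{sec:partitioned}

We now show that upper bounds for palettes give upper bounds on the uniform Tur\'an density. We use the terminology of~\cite{BucCKMM23} for Reiher's reduced hypergraphs.

An \emph{$N$-partitioned hypergraph} $H$ has disjoint non-empty vertex parts $V_{ij}$, $1\le i<j\le N$, and each of its edges has one vertex in each of $V_{ij}$, $V_{jk}$ and $V_{ik}$ for some $i<j<k$. It has \emph{density at least $d$} if there are at least $d|V_{ij}||V_{jk}||V_{ik}|$ such edges for all $i<j<k$. It \emph{embeds} a hypergraph $F$ if one can identify $V(F)$ with a subset of $[N]$ and choose vertices $x_{ij}\in V_{ij}$ so that $\{x_{ij},x_{jk},x_{ik}\}$ is an edge of $H$ whenever $i<j<k$ form an edge of $F$. The next theorem is a general consequence of the hypergraph regularity method.

\begin{theorem}[{Reiher~\cite[Theorem 3.3]{Rei20}}]
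\label{thm:reiher}
Let $F$ be a hypergraph and let $d\in[0,1]$. If for each $\delta>0$ there is $N$ such that all $N$-partitioned hypergraphs with density at least $d+\delta$ embed $F$, then $\pu(F)\le d$.
\end{theorem}

\subsection{Selection lemma}

The following lemma chooses one vertex in each part so that, for every triple of indices, the three chosen vertices together are not much worse than average. It is a weighted relative of the general intersection lemma in~\cite{BucCKMM23} and of the selection lemma in~\cite{Lam24}, and its proof uses Ramsey's Theorem in the same way as theirs.

\begin{lemma}
\label{lm:select}
For all $n,K\in\NN$, there exists $N\in\NN$ with the following property. Let $I$ be a set of $N$ integers. For all $i<j$ in $I$, let $V_{ij}$ be a non-empty finite set, and for each $k\in I\setminus\{i,j\}$, let $f_{ij}^k:V_{ij}\to[-K,K]$ be a function with average zero. Then there are an $n$-element set $I'\subseteq I$ and elements $x_{ij}\in V_{ij}$ such that
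\[
f_{jk}^i(x_{jk})+f_{ik}^j(x_{ik})+f_{ij}^k(x_{ij})\ge-6\qquad\text{for all $i<j<k$ in $I'$.}
\]
\end{lemma}

\begin{proof}
Let $S$ be an $n$-element subset of $I$ and let $i<j$ be two of its elements. Call a triple $(p_1,p_2,p_3)$ of integers from $[-K,K]$ \emph{attainable} for $i,j$ in $S$ if some $x\in V_{ij}$ satisfies the following for all $k\in S$:
\[
f_{ij}^k(x)\ge p_1\ \text{ if }k<i,\qquad f_{ij}^k(x)\ge p_2\ \text{ if }i<k<j,\qquad f_{ij}^k(x)\ge p_3\ \text{ if }j<k.
\]
The \emph{type} of $S$ records, for all $1\le a<b\le n$, which triples are attainable for the $a$-th and the $b$-th element of $S$. The number of types is bounded in terms of $n$ and $K$. Set $m=2Kn$. If $N$ is large enough, Ramsey's Theorem gives a set $J\subseteq I$ of size $3m+2$ whose $n$-element subsets all have the same type.

Let $i<j$ be the two elements that split the rest of $J$ into consecutive blocks $J_1,J_2,J_3$ of size $m$. Since the functions have average zero, there is $x\in V_{ij}$ such that the values $f_{ij}^k(x)$, $k\in J\setminus\{i,j\}$, have non-negative sum. For $t\in[3]$, let $J_t'$ consist of the $n$ indices in $J_t$ with the largest values, and let $p_t$ be the smallest of these $n$ values, rounded down. The values on $J_t\setminus J'_t$ are less than $p_t+1$, and those on $J'_t$ are at most $K\le p_t+2K$. So the sum of the values on $J_t$ is at most $m(p_t+1)+2Kn=m(p_t+2)$. It follows that $p_1+p_2+p_3\ge-6$.

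For any $1\le a<b\le n$, we can extend $\{i,j\}$ by elements of $J_1'\cup J_2'\cup J_3'$ to an $n$-element set in which $i$ and $j$ are the $a$-th and the $b$-th element. The element $x$ shows that $(p_1,p_2,p_3)$ is attainable for $i,j$ in this set. As all types agree, $(p_1,p_2,p_3)$ is attainable for every pair in every $n$-element subset $I'$ of $J$. Fix one such $I'$ and choose a witness for each of its pairs. The three terms in the statement are then at least $p_1$, $p_2$ and $p_3$, respectively.
\end{proof}

\subsection{Reduction to palettes}

The next theorem is the substantial direction of the main result of~\cite{Lam24}. As in that paper, we choose vertices in rounds and disregard triples that use the same round twice. The difference is that a round fixes a single vertex in each part, and that we track a single expectation for each triple of indices.

\begin{theorem}[Lamaison~\cite{Lam24}]
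\label{thm:palette}
Let $F$ be a hypergraph with at least three vertices and let $d\in[0,1]$. If $F$ is $P$-colorable for every palette $P$ with density larger than $d$, then $\pu(F)\le d$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and choose $s$ so large that
\[
D:=(d+\delta)s(s-1)(s-2)>ds^3+6s.
\]
By Ramsey's Theorem, there is $n_s$ such that every coloring of the triples of an $n_s$-element set with $2^{s^3}$ colors has a monochromatic subset of size $|V(F)|$. For $t=s,\ldots,1$, let $n_{t-1}$ be the number $N$ given by Lemma~\ref{lm:select} for $n=n_t$ and $K=s^3$. By Theorem~\ref{thm:reiher}, it suffices to show that every $n_0$-partitioned hypergraph $H$ with density at least $d+\delta$ embeds $F$.

For all $i<j$, take vertices $x_{ij}^1,\ldots,x_{ij}^s\in V_{ij}$ uniformly at random, with all choices independent. For $i<j<k$, let $P_{ijk}$ be the set of triples $(a,b,c)$ of \emph{distinct} elements of $[s]$ such that $\{x_{ij}^a,x_{jk}^b,x_{ik}^c\}$ is an edge of $H$. We replace the random vertices by fixed ones in $s$ rounds. After round $t$, we will have a set $I_t$ of $n_t$ indices such that the vertices $x_{ij}^1,\ldots,x_{ij}^t$ are fixed for all $i<j$ in $I_t$, the other vertices are still random, and
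\begin{equation}
\EE|P_{ijk}|\ge D-6t\qquad\text{for all $i<j<k$ in $I_t$.}\label{eq:invariant}
\end{equation}
For $t=0$, this holds with $I_0=[n_0]$ because of the density of $H$.

Consider round $t\ge1$. For $i<j$ in $I_{t-1}$, $k\in I_{t-1}\setminus\{i,j\}$ and $x\in V_{ij}$, let $f_{ij}^k(x)$ be the change in the expected size of the palette indexed by $i$, $j$ and $k$ (in increasing order) caused by fixing $x_{ij}^t=x$ alone. This function has average zero and takes values in $[-s^3,s^3]$. Now let $i<j<k$. If $a$, $b$ and $c$ are distinct, then the event $(a,b,c)\in P_{ijk}$ depends on at most one of $x_{ij}^t$, $x_{jk}^t$ and $x_{ik}^t$. Hence, fixing all three of these vertices changes $\EE|P_{ijk}|$ by exactly
\[
f_{jk}^i(x_{jk}^t)+f_{ik}^j(x_{ik}^t)+f_{ij}^k(x_{ij}^t).
\]
Lemma~\ref{lm:select} gives $I_t\subseteq I_{t-1}$ and a choice of the vertices $x_{ij}^t$ for which all these changes are at least $-6$. This establishes~\eqref{eq:invariant}.

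After round $s$, we have $|P_{ijk}|\ge D-6s>ds^3$ for all $i<j<k$ in $I_s$. By the choice of $n_s$, there is a set $I\subseteq I_s$ of size $|V(F)|$ on which all the palettes $P_{ijk}$ are equal to a single palette $P$. By assumption, $F$ is $P$-colorable, say with a coloring $\varphi$. Identify $V(F)$ with $I$ so that the orders agree. The vertices $x_{ij}^{\varphi(ij)}$ then show that $H$ embeds $F$.
\end{proof}

\section{Neighborhoods of top colors}
\label{sec:top}

It remains to bound the size of a palette $P\subseteq[s]^3$ that does not color a short cycle. We write $a\to b$ if $(a,b,c)\in P$ for some $c$. The \emph{left} and the \emph{right neighborhood} of a color $c$ are
\[
A(c)=\{a:(a,b,c)\in P\text{ for some }b\}\qquad\text{and}\qquad B(c)=\{b:(a,b,c)\in P\text{ for some }a\}.
\]
The first lemma lists all that we need to know about cycles. Its three conditions are special cases of obstructions found in~\cite{BucCKMM23}, and the two colorings used for (iii) are taken from the final section of that paper.

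\begin{lemma}
\label{lm:forbidden}
Let $\ell\in\{5,7\}$. If $\cyc\ell$ is not $P$-colorable, then the following hold.
\begin{itemize}
\item[(i)] There are no colors $a$ and $b$, equal or distinct, with $a\to b$ and $b\to a$.
\item[(ii)] $A(c)\cap B(c)=\emptyset$ for every color $c$.
\item[(iii)] If $a\to b$, then $A(a)\cap A(b)=\emptyset$ and $B(a)\cap B(b)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Two vertices at distance two on the cycle lie in just one edge, and the color of this pair can be chosen to suit that edge. So to show that $\cyc\ell$ is $P$-colorable, it is enough to arrange $[\ell]$ in a cycle and to color the consecutive pairs so that every vertex $v$, with neighbors $u<w$ on the cycle, satisfies
\[
\varphi(vu)\in A(\varphi(vw))\ \text{ if }v<u,\qquad
\varphi(uv)\to\varphi(vw)\ \text{ if }u<v<w,\qquad
\varphi(wv)\in B(\varphi(uv))\ \text{ if }w<v.
\]
We give such a coloring of each of the two cycles whenever one of the conditions fails. Below each coloring, we list the requirements at its vertices in the order in which the vertices are written.

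Suppose that (i) fails for $a$ and $b$. Choose $c$ with $(a,b,c)\in P$ and use the following colorings.
\[
\begin{array}{ll}
\ell=5:&1\p{a}2\p{b}3\p{a}4\p{b}5\p{c}1\\[2pt]
&a\in A(c),\quad a\to b,\quad b\to a,\quad a\to b,\quad b\in B(c);\\[6pt]
\ell=7:&1\p{a}2\p{b}3\p{a}4\p{b}5\p{a}6\p{b}7\p{c}1\\[2pt]
&a\in A(c),\quad a\to b,\quad b\to a,\quad a\to b,\quad b\to a,\quad a\to b,\quad b\in B(c).
\end{array}
\]

Suppose that (ii) fails, say $a\in A(c)\cap B(c)$. Choose $b$ with $(a,b,c)\in P$ and use the following colorings.
\[
\begin{array}{ll}
\ell=5:&1\p{a}3\p{b}5\p{c}2\p{a}4\p{c}1\\[2pt]
&a\in A(c),\quad a\to b,\quad b\in B(c),\quad a\in A(c),\quad a\in B(c);\\[6pt]
\ell=7:&1\p{a}4\p{b}7\p{c}3\p{a}6\p{c}2\p{a}5\p{c}1\\[2pt]
&a\in A(c),\quad a\to b,\quad b\in B(c),\quad a\in A(c),\quad a\in B(c),\quad a\in A(c),\quad a\in B(c).
\end{array}
\]

Finally, suppose that (iii) fails for $a$ and $b$, and choose $c$ with $(a,b,c)\in P$. There are colors
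\[
x\to y\ \text{ with }x\in A(b),\ y\in B(a)\qquad\text{and}\qquad x'\to y'\ \text{ with }x'\in A(a),\ y'\in B(b).
\]
Indeed, either we can take $x=x'$ in $A(a)\cap A(b)$, or we can take $y=y'$ in $B(a)\cap B(b)$, and the other two colors then exist by the definition of the neighborhoods. Now use the following colorings.
\[
\begin{array}{ll}
\ell=5:&1\p{a}4\p{y}3\p{x}2\p{b}5\p{c}1\\[2pt]
&a\in A(c),\quad y\in B(a),\quad x\to y,\quad x\in A(b),\quad b\in B(c);\\[6pt]
\ell=7:&1\p{a}2\p{b}5\p{y'}4\p{x'}3\p{a}6\p{b}7\p{c}1\\[2pt]
&a\in A(c),\quad a\to b,\quad y'\in B(b),\quad x'\to y',\quad x'\in A(a),\quad a\to b,\quad b\in B(c).
\end{array}
\]
In each case all the listed requirements hold, which contradicts the assumption of the lemma.
\end{proof}

We come to the matching argument. Recall K\H{o}nig's theorem~\cite{Kon31}: if a maximum matching of a bipartite graph has $\mu$ edges, then some $\mu$ vertices meet all the edges of the graph.

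\begin{lemma}
\label{lm:count}
If a palette $P\subseteq[s]^3$ satisfies (i), (ii) and (iii), then $|P|\le4s^3/27$.
\end{lemma}

\begin{proof}
Let $G$ be the graph on $[s]$ whose edges are the pairs $ab$ with $a\to b$. By (i), it has no loops and each of its edges is directed in only one way. For a color $c$, let $L_c$ be the set of edges $ab$ of $G$ with $(a,b,c)\in P$. Then $|P|=\sum_c|L_c|$. Fix a maximum matching $M$ of $G$ and let $m\le s/2$ be its size.

\emph{Every bipartite subgraph of $G$ has at most $m(s-m)$ edges.} Indeed, let $\mu\le m$ be the size of a maximum matching of the subgraph. Both of its sides have at least $\mu$ vertices, so all its degrees are at most $s-\mu$. By K\H{o}nig's theorem, it has at most $\mu(s-\mu)\le m(s-m)$ edges.

By (ii), the edges in $L_c$ form a bipartite graph with sides $A(c)$ and $B(c)$. Hence
\begin{equation}
|L_c|\le m(s-m)\qquad\text{for every color $c$.}\label{eq:single}
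\end{equation}
Next, let $a\to b$. Every edge in $L_a\cup L_b$ joins $A(a)\cup B(b)$ to $B(a)\cup A(b)$, and these two sets are disjoint by (ii) and (iii). So $L_a\cup L_b$ is bipartite as well. Moreover, $L_a$ and $L_b$ are disjoint, because a common edge $x\to y$ would give $x\in A(a)\cap A(b)$. Hence
\begin{equation}
|L_a|+|L_b|\le m(s-m)\qquad\text{for every edge $ab$ of $G$.}\label{eq:pair}
\end{equation}
Add up~\eqref{eq:pair} over the $m$ edges of $M$ and~\eqref{eq:single} over the $s-2m$ colors missed by $M$. This gives
\[
|P|\le m(s-m)^2=\frac12\cdot 2m\cdot(s-m)\cdot(s-m)\le\frac12\left(\frac{2s}3\right)^3=\frac{4s^3}{27}
\]
by the inequality between the arithmetic and geometric means.
\end{proof}

\section{Main result}
\label{sec:main}

We now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell$ is divisible by three, then $\cyc\ell$ is $P$-colorable for every palette $P$ of positive density by Proposition~\ref{prop:extend}. Theorem~\ref{thm:palette} with $d=0$ gives $\pu(\cyc\ell)=0$.

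Suppose that $\ell$ is not divisible by three, and let $P$ be a palette with density larger than $4/27$. By Lemmas~\ref{lm:forbidden} and~\ref{lm:count}, both $\cyc5$ and $\cyc7$ are $P$-colorable. Since $\ell=5+3r$ or $\ell=7+3r$ for some integer $r\ge0$, Proposition~\ref{prop:extend} shows that $\cyc\ell$ is $P$-colorable too. Therefore $\pu(\cyc\ell)\le4/27$ by Theorem~\ref{thm:palette}, and equality holds by Proposition~\ref{prop:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buc26}
M.~Buci\'c: \emph{The uniform Tur\'an density of the tetrahedron} (2026), preprint arXiv:2609.11802.

\bibitem{BucCKMM23}
M.~Buci\'c, J.~W. Cooper, D.~Kr\'al', S.~Mohr and D.~Munh\'a Correia: \emph{Uniform Tur\'an density of cycles}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4765--4809; arXiv:2112.01385.

\bibitem{Coo18}
J.~W. Cooper: Master's thesis (2018), as cited in~\cite{Lam24}.

\bibitem{ErdS82}
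P.~Erd\H{o}s and V.~T. S\'os: \emph{On Ramsey--Tur\'an type theorems for hypergraphs}, Combinatorica \textbf{2} (1982), 289--295.

\bibitem{GarIKKL24}
F.~Garbe, D.~Il'kovi\v{c}, D.~Kr\'al', F.~Ku\v{c}er\'ak and A.~Lamaison: \emph{Hypergraphs with uniform Tur\'an density equal to $8/27$} (2024), preprint arXiv:2407.05829.

\bibitem{GleKV16}
R.~Glebov, D.~Kr\'al' and J.~Volec: \emph{A problem of Erd\H{o}s and S\'os on 3-graphs}, Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{KieKLLSW26}
B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu and Z.~Wu: \emph{Solution of uniform Tur\'an's Tetrahedron Problem} (2026), preprint arXiv:2609.08336.

\bibitem{Kon31}
D.~K\H{o}nig: \emph{Gr\'afok \'es m\'atrixok}, Mat. Fiz. Lapok \textbf{38} (1931), 116--119.

\bibitem{Lam24}
A.~Lamaison: \emph{Palettes determine uniform Tur\'an density} (2024), preprint arXiv:2408.09643.

\bibitem{LamSZ26}
A.~Lamaison, G.~Sun and W.~Zhou: \emph{Uniform Tur\'an densities of tight cycles in hypergraphs} (2026), preprint arXiv:2612.14943.

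\bibitem{LinWZZ26}
H.~Lin, G.~Wang, W.~Zhou and Y.~Zhou: \emph{Extremal problems in uniformly dense hypergraphs and digraphs} (2026), preprint arXiv:2603.10766.

\bibitem{McD89}
C.~McDiarmid: \emph{On the method of bounded differences}, in: Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141} (1989), 148--188.

\bibitem{Rei20}
C.~Reiher: \emph{Extremal problems in uniformly dense hypergraphs}, European J. Combin. \textbf{88} (2020), 103117.

\bibitem{ReiRS18}
C.~Reiher, V.~R\"odl and M.~Schacht: \emph{Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs}, J. London Math. Soc. \textbf{97} (2018), 77--97.

\bibitem{ReiRS18a}
C.~Reiher, V.~R\"odl and M.~Schacht: \emph{On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs}, J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{Rod86}
V.~R\"odl: \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

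\end{thebibliography}

\end{document}
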